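\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\title{The Optimal Light Higgs Mass Bound in Minimal SUSY Left-Right Models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the best possible tree-level upper bound on the lightest neutral Higgs mass in the minimal supersymmetric left-right model (SUSYLR) with Higgs triplets. The bound is fixed by the Majorana Yukawa coupling $f$ of the right-handed neutrinos, and contains neither the soft masses nor the $W_R$ mass. It holds for arbitrary soft terms and phases, for any number of bi-doublets, and to all orders in the ratio of the weak and right-handed scales. For every finite $f$ it is stronger than the established limit $\sqrt2M_W$, and we construct global minima of the potential that come arbitrarily close to it. A tree-level gain of 10 GeV over the MSSM requires $f\geq0.46$. We also give an exact bound for vacua with unbroken R-parity.
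\end{abstract}
\maketitle

{\bf 1. Introduction} \ \ The measured Higgs mass of 125 GeV~\cite{lhc} lies well above the tree-level limit $M_Z|\cos2\beta|$ of the minimal supersymmetric standard model (MSSM), where heavy stops must make up the difference. A larger gauge group can supply part of it, provided that its D-terms do not decouple~\cite{batra,hirsch}. The supersymmetric left-right model (SUSYLR) is a natural candidate, since $SU(2)_R$ acts on the Higgs doublets and parity fixes its coupling.

Huitu, Pandita and Puolam\"aki~\cite{hpp} proved that in this model
\be\label{hpp}
m_h^2\le \tfrac12\,(g_L^2+g_R^2)\,v^2\cos^22\beta ,
\ee
with $v=174$ GeV. For $g_R=g_L$ this allows $\sqrt2M_W=114$ GeV. Zhang, An, Ji and Mohapatra~\cite{zajm} showed that heavy scalar exchange lowers the limit by an amount that depends on the ratio of a soft mass to the right-handed scale. They estimated a gain of 10--20 GeV over the MSSM for a TeV scale $W_R$. Babu and Patra~\cite{bp} surveyed many Higgs sectors, found the limit $\sqrt2M_W$ in several of them, and gave approximate formulas that interpolate down to $M_Z$. Both of these later analyses take the right-handed sneutrino vev to vanish. In the minimal model, however, a viable tree-level vacuum needs this vev~\cite{km,hm}. For such vacua Eq.~(\ref{hpp}) has remained, to our knowledge, the best general bound.

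In this paper we replace it by
\be\label{main}
m_h^2\le \frac{v^2}{2}\left[g_L^2+g_R^2-\frac{g_R^4}{g_R^2+g_{BL}^2+2f^2}\right]\cos^22\beta ,
\ee
where $f$ is the largest Majorana Yukawa coupling. We prove that the right-hand side is the exact supremum over all soft terms and mass scales. Singlets that couple to the bi-doublets add only the familiar next-to-MSSM term to the bound. For R-parity conserving vacua we turn the formula of Ref.~\cite{zajm} into an exact inequality, and strengthen it when the triplet vevs differ.

Our method builds on that of Comelli and Espinosa~\cite{ce}, in which a $Z_2$ symmetry fixes one diagonal entry of the mass matrix in terms of quartic couplings. Here two such symmetries fix an entire $2\times2$ block. The cancellation of an extra D-term by scalar mixing, which is the case $f=0$, is known from $U(1)$ extensions of the MSSM~\cite{u1}.

\bigskip
{\bf 2. Basics of the model and its vacua} \ \ The gauge group is $SU(3)_c\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}$. The coupling $g_{BL}$ multiplies $(B-L)/2$, and we write
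\be
G^2=g_R^2+g_{BL}^2,\qquad g_Y^2=g_R^2-g_R^4/G^2 .
\ee
There are three families $Q,Q^c,L,L^c$, with $L^c=(\nu^c,e^c)^T$. The Higgs sector contains any number of bi-doublets $\Phi_a=(H_{da},H_{ua})$, any number of singlets $S_k$, the triplets $\Delta^c(1,3,-2)$ and $\bar\Delta^c(1,3,+2)$, and their left-handed partners $\Delta,\bar\Delta$. We call this the minimal model. Where stated, we also allow $B-L=0$ triplets $\Omega$.

We write the right-handed triplets as symmetric matrices,
\be
\Delta^c=\begin{pmatrix}\delta_0&\frac{\delta_1}{\sqrt2}\\[2pt] \frac{\delta_1}{\sqrt2}&\delta_2\end{pmatrix},\qquad
\bar\Delta^c=\begin{pmatrix}\bar\delta_0&\frac{\bar\delta_1}{\sqrt2}\\[2pt] \frac{\bar\delta_1}{\sqrt2}&\bar\delta_2\end{pmatrix}.
\ee
The component $\delta_q$ has charge and hypercharge $-q$, and $\bar\delta_q$ has $+q$. The superpotential is the most general renormalizable one,
\be\label{W}
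W=\tfrac12 f_{ij}L_i^{cT}\Delta^cL^c_j+\mu_\Delta(S)\,\Tr\Delta^c\bar\Delta^c+\cdots .
\ee
The dots contain the Dirac Yukawa couplings, the left-handed analogues of the terms shown, the bi-doublet $\mu$-terms and the remaining singlet couplings. The Majorana mass matrix is $f_{ij}\delta_0$, so our $f_{ij}$ is twice that of Refs.~\cite{zajm,chen}. We denote its largest singular value by $f$. In $V=V_F+V_D+V_S$, the soft part $V_S$ may be any gauge invariant polynomial of degree at most three. No parameter or vev is assumed real.

For a vacuum that conserves color and charge we define
\begin{align}
&v_u^2=\sum_a|H^0_{ua}|^2,\quad v_d^2=\sum_a|H^0_{da}|^2,\quad n^2=\sum_i|\nu^c_i|^2,\nonumber\\
&\rho^2=|\delta_0|^2+|\bar\delta_0|^2,\qquad X=|\delta_0|^2-|\bar\delta_0|^2,\nonumber\\
&d=\tfrac12(v_u^2-v_d^2),\qquad D=X-\tfrac12n^2 ,
\end{align}
with $v^2=v_u^2+v_d^2$ and $\tan\beta=v_u/v_d$. We drop the Dirac neutrino masses and the vevs of the left-handed sneutrinos and triplets, and account for them at the end of Sec.~3. Then
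\be\label{VD}
V_D=\tfrac12g_L^2d^2+\tfrac12g_R^2(D+d)^2+\tfrac12g_{BL}^2D^2 .
\ee

The minimal model needs $n\neq0$. This is due to Kuchimanchi and Mohapatra~\cite{km} (see also Refs.~\cite{hm,basso}), and we include a short proof for our general field content. Suppose that $n=0$ and $\rho\neq0$. Then $V_F+V_S$ depends on the right-handed triplets only through $\Tr\Delta^{c\dagger}\Delta^c$, $\Tr\bar\Delta^{c\dagger}\bar\Delta^c$ and $\Tr\Delta^c\bar\Delta^c$. These are constant along the path
\[
(\delta_0,\delta_2)=\langle\delta_0\rangle(\cos\theta,\sin\theta),\quad
(\bar\delta_0,\bar\delta_2)=\langle\bar\delta_0\rangle(\cos\theta,\sin\theta).
\]
On this path $V={\rm const}+\frac12g_R^2(X\cos2\theta+d)^2$. The tangent at $\theta=0$ is purely doubly charged and has squared length $2\rho^2$ in canonical real fields. The lightest doubly charged scalar therefore obeys
\be\label{pp}
M_{++}^2\le-\frac{2g_R^2X(X+d)}{\rho^2}\le\frac{g_R^2d^2}{2\rho^2}\le\frac{g_R^2v^4}{8\rho^2}.
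\ee
For $g_R=g_L$ and $M_{W_R}\simeq g_R\rho\ge1$ TeV, this scalar is tachyonic or lighter than 5 GeV. Every viable tree-level vacuum of the minimal model thus has $n\ne0$.

\bigskip
{\bf 3. Light Higgs mass bound: broken R-parity} \ \ Let $e_h$ be the unit vector in field space that rescales all the bi-doublet vevs. It is orthogonal to the Goldstone directions. Let $m_k$ be the masses of the physical neutral scalars, and $\xi_k$ their overlaps with $e_h$, so that $\sum_k\xi_k^2=1$. Apart from $W_L$--$W_R$ mixing, $\xi_k$ is the coupling to $W$ pairs in Standard Model units.

If singlets or neutral components of $\Omega$ couple as $\lambda^k_{ab}S_kH^0_{ua}H^0_{db}$, we define $\lambda_h$ by
\[
\lambda_h^2v_u^2v_d^2=\sum_k\Big|\sum_{ab}\lambda^k_{ab}H^0_{ua}H^0_{db}\Big|^2 .
\]
For the superpotential of Ref.~\cite{zajm}, $\lambda_h=0$. All our bounds involve the function
\begin{align}\label{mbar}
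\bar m^2(\kappa)={}&\frac{v^2}{2}\left[g_L^2+g_R^2-\frac{g_R^4}{G^2+\kappa}\right]\cos^22\beta\nonumber\\
&+\lambda_h^2v^2\sin^22\beta .
\end{align}
For $\lambda_h=0$ it increases from the MSSM bound at $\kappa=0$ to Eq.~(\ref{hpp}) at $\kappa=\infty$.

\medskip\noindent
{\bf Theorem 1.} {\it Consider the model with or without $\Omega$ fields, at a stationary point that conserves color and charge, has $n\neq0$, and has no tachyonic neutral scalar. Put $f_N=|\nu^{cT}f\nu^c|/n^2\le f$. Then
\be\label{sum}
\sum_k\frac{\xi_k^2}{m_k^2}\ \ge\ \frac1{\bar m^2(2f_N^2)} .
\ee
In particular, the lightest scalar with $\xi_k\ne0$ has $m_h\le\bar m(2f_N^2)\le\bar m(2f^2)$.}

\medskip
A massless state with $\xi_k\neq0$ is understood to make the sum infinite.

To prove the theorem, multiply all bi-doublet vevs by a real number $a$ and all $\nu^c$ vevs by a real number $b$, holding the other fields fixed. The center of $SU(2)_L$ sends $a\to-a$, and matter parity, which is part of $U(1)_{B-L}$, sends $b\to-b$. Since $V$ has degree four,
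\be
V(a,b)=V_0+c_1a^2+c_2b^2+{\cal Q}(a^2,b^2),
\ee
where ${\cal Q}$ is a quadratic form. The soft terms, the $\mu$-terms and the triplet and singlet vevs enter only $V_0$, $c_1$ and $c_2$.

The form ${\cal Q}$ comes from Eq.~(\ref{VD}), from the singlet and $\Omega$ F-terms, and from $\partial W/\partial\delta_0\supset\frac12\nu^{cT}f\nu^c$. With $\sigma=-n^2y/2$, it reads
\begin{align}\label{Q}
{\cal Q}(x,y)={}&\tfrac12g_L^2d^2x^2+\tfrac12g_R^2(dx+\sigma)^2\nonumber\\
&+\tfrac12(g_{BL}^2+2f_N^2)\sigma^2+\lambda_h^2v_u^2v_d^2x^2 .
\end{align}
As a function of $a^2$ and $b^2$, $V$ is stationary at $a=b=1$. Along the line $a=1+xt$, $b=1+yt$ we therefore have, exactly,
\be\label{hess}
\frac{d^2V}{dt^2}\Big|_{t=0}=8\,{\cal Q}(x,y).
\ee

Take $x=1$, and let $\psi$ be the tangent vector of this line in canonical real fields. Then $\psi\cdot e_h=\sqrt2\,v$. Expanding in mass eigenstates and using the Cauchy--Schwarz inequality gives
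\be\label{cs}
2v^2=\Big(\sum_k\xi_k\psi_k\Big)^2\le 8\,{\cal Q}(1,y)\sum_k\frac{\xi_k^2}{m_k^2}.
\ee
Because $n\neq0$, we are free to choose $\sigma=-g_R^2d/(G^2+2f_N^2)$, which minimizes ${\cal Q}(1,y)$. Using $d=-\frac12v^2\cos2\beta$, the minimum equals $v^2\bar m^2(2f_N^2)/4$. This proves Eq.~(\ref{sum}), and the mass bound follows from $\sum_k\xi_k^2=1$. Together with Eq.~(\ref{pp}), it establishes Eq.~(\ref{main}) for every viable tree-level vacuum of the minimal model with $\lambda_h=0$.

The physical reason is simple. A D-term raises the Higgs mass only if the right-handed fields cannot shift to cancel it. Soft terms can hold the triplets in place. They cannot hold the sneutrino, whose curvature at the minimum is set by its quartic coupling alone. Equation~(\ref{hpp}) corresponds to $y=0$, which forbids this shift.

We now restore the small quantities dropped in Sec.~2. Left-handed triplet vevs are not rescaled and do not enter ${\cal Q}$. A left-handed sneutrino vev of size $v_\nu$ is rescaled by $c=1+zt$. The two symmetries allow just one monomial that is not even in each of $a,b,c$, namely $\tau abc$. Equation~(\ref{hess}) becomes
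\[
8{\cal Q}(x,y,z)+\tau\,(2xy+2yz+2zx-x^2-y^2-z^2),
\]
and the choice $z=x+y$ reduces the second term to $4\tau xy$. The new terms in ${\cal Q}$ are $|m_D\nu^c|^2xy$, with $m_D$ the Dirac mass matrix, and terms proportional to $v_\nu^2v^2$, $v_\nu^2n^2y$ or $v_\nu^4$. Our trial direction has $x=1$ and $|y|\le v^2/n^2$. For $n\ge v$ the bound on $m_h^2$ thus moves by at most
\[
4\|m_D\|^2+2|\tau|/n^2+O(v_\nu^2).
\]
Stationarity in $c$ gives $\tau=-2\tilde m^2v_\nu^2$, where $\tilde m$ is the left-handed sneutrino mass parameter in the vacuum. For $m_D$ and $v_\nu$ in the MeV range or below, as in a TeV scale seesaw, the shift is negligible.

\bigskip
{\bf 4. Saturation of the bound} \ \ A variational bound might be far from the true maximum, particularly in a model whose potential tends to break electric charge. We show that this does not happen. Take one singlet, coupled as in Ref.~\cite{zajm},
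\be\label{WS}
W\supset\lambda S\,(\Tr\Delta^c\bar\Delta^c+\Tr\Delta\bar\Delta-w^2).
\ee
Choose a basis with $f_{ij}={\rm diag}(f,f_2,f_3)$. Set the bi-doublet $\mu$-terms and the Dirac Yukawa couplings of $L^c_1$ to zero. The other Yukawa couplings are arbitrary.

\medskip\noindent
{\bf Theorem 2.} {\it Fix the gauge couplings, $f>0$, $\lambda>0$ and $\tan\beta>1$. For every $\epsilon>0$ one can choose $w$ and standard soft terms so that $V$ has a global minimum with the following properties. It is unique up to gauge transformations, conserves color and charge, and has $n\ne0$ and the given $\tan\beta$. Its lightest scalar has $m_h^2>(1-\epsilon)\,\bar m^2(2f^2)$, and all other physical scalars are heavier than $v/\epsilon$.}

\medskip
The proof writes $V$ as a sum of non-negative terms that vanish together.

\noindent{\bf Choice of parameters:} Take positive masses $u,n,M,m_A,v$, and define
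\begin{align}
&d=-\tfrac12v^2\cos2\beta>0,\quad \eta=m_A^2\cos2\beta-g_L^2d<0,\nonumber\\
&D=\eta/g_R^2-d<0,\qquad r^2=1-(\tfrac12n^2+D)/u^2,\nonumber\\
&w^2=ru^2,\qquad A_1=fu,\qquad A_2=fn^2/(2u).
\end{align}
We require
\be\label{cond}
2|D|<n^2<2u^2,\qquad M^2(1-r^2)>2|\eta| .
\ee
The first condition gives $0<r<1$. For given $u,n,M$ with $n^2<2u^2$, both hold once $m_A$ and $v$ are small enough.

Let $F_\phi=\partial W/\partial\phi$. Let ${\cal D}^i_L,{\cal D}^i_R,{\cal D}_B$ be the bilinears $\sum\phi^\dagger T\phi$ for the generators of $SU(2)_L$, $SU(2)_R$ and $(B-L)/2$. Write $\Phi_1=(H_d,H_u)$, and let $\chi$ stand for all scalars other than $L_1^c,\Delta^c,\bar\Delta^c,S,\Phi_1$. We choose
\begin{align}\label{soft}
V_S={}&|F_{L_1^c}-A_1L_1^{c*}|^2-|F_{L_1^c}|^2\nonumber\\
&+\|F_{\Delta^c}-A_2\Delta^{c*}\|^2-\|F_{\Delta^c}\|^2\nonumber\\
&+M^2\|\bar\Delta^c-r\Delta^{c*}\|^2+M^2|S|^2+m_\chi^2|\chi|^2\nonumber\\
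&+(\eta+g_{BL}^2D)\,{\cal D}_B+\tfrac12m_A^2\Tr\Phi_1^\dagger\Phi_1\nonumber\\
&-\tfrac12m_A^2\sin2\beta\,(H_u^0H_d^0-H_u^+H_d^-+{\rm h.c.}),
\end{align}
where $\|\Delta\|^2=\Tr\Delta^\dagger\Delta$. The cross terms in the first two lines have the form $\phi\,\partial W/\partial\phi+{\rm h.c.}$ Hence $V_S$ consists only of gauge invariant masses, B-terms and holomorphic A-terms.

\noindent{\bf The global minimum:} Let $\tilde V_F$ be $V_F$ plus the first two lines of Eq.~(\ref{soft}). It is a sum of squares. Let $\tilde V_D$ be the sum of squares obtained from $V_D$ by the shifts
\[
{\cal D}_L^3\to{\cal D}_L^3+d,\quad {\cal D}_R^3\to{\cal D}_R^3-D-d,\quad {\cal D}_B\to{\cal D}_B+D .
\]
Since $\eta=g_R^2(D+d)$, we have, up to a constant,
\be
V_D+(\eta+g_{BL}^2D){\cal D}_B=\tilde V_D-g_L^2d\,{\cal D}_L^3+\eta\,{\cal Y}.
\ee
Here ${\cal Y}={\cal D}_R^3+{\cal D}_B$ is the hypercharge bilinear.

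Any field configuration can be brought to $e_1^c=0$ by an $SU(2)_R$ rotation, and then to $H_u^+=0$ by an $SU(2)_L$ rotation. In this gauge, again up to a constant,
\begin{align}\label{sos}
V={}&\tilde V_F+\tilde V_D+M^2|S|^2+M^2|\bar\delta_0-r\delta_0^*|^2\nonumber\\
&+m_A^2\,|\cos\beta\,H_u^0-\sin\beta\,H_d^{0*}|^2\nonumber\\
&+(m_A^2\sin^2\beta+g_L^2d)\,|H_d^-|^2\nonumber\\
&+E_1+E_2+\sum_\chi\tilde m_\chi^2|\chi|^2 ,
\end{align}
with
\be
E_q=M^2|\bar\delta_q-r\delta_q^*|^2+q|\eta|\,(|\delta_q|^2-|\bar\delta_q|^2).
\ee
The $\tilde m_\chi^2$ differ from $m_\chi^2$ by multiples of $\eta$ and $g_L^2d$, so they are positive for large $m_\chi$. The Hermitian form $E_q$ has a positive diagonal entry and determinant $q|\eta|\,[M^2(1-r^2)-q|\eta|]$. It is positive definite by Eq.~(\ref{cond}).

Every term of Eq.~(\ref{sos}) is thus non-negative. For all of them to vanish, $\chi$, $S$ and the charged fields must be zero, and
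\begin{align*}
&\bar\delta_0=r\delta_0^*,\qquad \delta_0\bar\delta_0=w^2,\qquad \tfrac12f(\nu_1^c)^2=A_2\delta_0^*,\\
&\cos\beta\,H_u^0=\sin\beta\,H_d^{0*},\qquad |H_u^0|^2-|H_d^0|^2=2d .
\end{align*}
Up to two gauge phases, the only solution is
\be
\delta_0=u,\ \ \bar\delta_0=ru,\ \ \nu_1^c=n,\ \ (H_u^0,H_d^0)=v(\sin\beta,\cos\beta).
\ee
The remaining squares also vanish there, by the definitions of $A_1$ and $r$. This point is therefore the unique global minimum.

\noindent{\bf The spectrum:} Equation~(\ref{sos}) shows that the physical charged scalars and the $\chi$ fields have masses that stay away from zero as $v\to0$. The same holds for the CP-odd scalars. Indeed, the imaginary parts of $F_{\nu_1^c}-A_1\nu_1^{c*}$, $\bar\delta_0-r\delta_0^*$, $S$ and $\cos\beta H_u^0-\sin\beta H_d^{0*}$ vanish together, to first order, only along the two Goldstone directions.

For the CP-even scalars, put $\delta_0=u(1+x_1)$, $\bar\delta_0=ru(1+x_2)$, $\nu_1^c=n(1+y)$ and $S=s$. At second order, Eq.~(\ref{sos}) contains the squares of four independent linear forms,
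\begin{align}
p_1&=fun\,x_1, & p_2&=fn^2(y-\tfrac12x_1)+\lambda ru\,s,\nonumber\\
p_3&=Mru\,(x_2-x_1), & p_4&=Ms .
\end{align}
The first-order change of $D$ is
\begin{align}
\dot D&=2u^2x_1-2r^2u^2x_2-n^2y\nonumber\\
&=\frac{\frac12n^2+2D}{fun}\,p_1-\frac{p_2}{f}-\frac{2ru}{M}\,p_3+\frac{\lambda ru}{fM}\,p_4 .
\end{align}
Now $|\frac12n^2+2D|<\frac12n^2$ and $r<1$. The Cauchy--Schwarz inequality then gives $\sum_jp_j^2\ge\frac12\kappa_1\dot D^2$, where
\be\label{k1}
\kappa_1=2f^2\left[1+\frac{n^2}{4u^2}+(4f^2+\lambda^2)\frac{u^2}{M^2}\right]^{-1}.
\ee

Let $h$ be the canonical field along $e_h$, and $H$ the orthogonal CP-even field in $\Phi_1$. The change of $d$ is $\dot d=v(H\sin2\beta-h\cos2\beta)/\sqrt2$. The quadratic part of $V$ is at least
\be\label{V2}
\sum_jp_j^2+\tfrac12\big[g_{BL}^2\dot D^2+g_R^2(\dot D+\dot d)^2+g_L^2\dot d^2+m_A^2H^2\big].
\ee
At $v=0$ it is positive definite in all CP-even fields except $h$. The $hh$ entry of the mass matrix is $O(v^2)$, and the entries that mix $h$ with other fields are $O(v)$. Hence exactly one eigenvalue vanishes as $v\to0$. Up to $O(v^4)$, it is found by minimizing the quadratic part over the other fields at fixed $h$.

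In Eq.~(\ref{V2}) we replace $\sum_jp_j^2$ by $\frac12\kappa_1\dot D^2$ and minimize over $\dot D$ and $H$. Combining the result with Theorem 1, we obtain
\be\label{squeeze}
\bar m^2(\kappa_1)-O(v^4)\ \le\ m_h^2\ \le\ \bar m^2(2f^2).
\ee
Choose $n/u$ and $u/M$ small, so that $\kappa_1$ is close to $2f^2$. Then choose $m_A$ small enough for Eq.~(\ref{cond}), and finally let $v$ be small. An overall rescaling of masses restores $v=174$ GeV. This proves Theorem 2.

Two features of the construction can be relaxed if a local minimum is enough. First, bi-doublet $\mu$-terms may be included, with $|\mu\Phi|^2$ absorbed in the soft masses. Their only remaining effect on the scalar masses is sfermion mixing of order $\mu v$, which is harmless as $v\to0$.

Second, for a parity symmetric superpotential the soft terms can be made parity symmetric as well. Give the $\chi$ sfermions large left-right symmetric masses, and give $L_1,\Delta,\bar\Delta$ the mirror images of the soft terms of $L_1^c,\Delta^c,\bar\Delta^c$. The mass terms of these three fields become
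\[
A_1^2|L_1|^2+A_2^2\|\Delta\|^2+M^2\|\bar\Delta-r\Delta^*\|^2+O(m_A^2,v^2),
\]
which is positive for small $m_A$ and $v$. In both cases Eq.~(\ref{squeeze}) is unchanged.

\bigskip
{\bf 5. One-loop corrections and numerical values} \ \ We include quark and squark loops through the effective potential $\Delta V_1$, neglecting D-terms in the squark masses as in Refs.~\cite{hpp,zajm}. In this approximation $\Delta V_1$ depends on $a$ but not on $b$. At a stationary point of $V+\Delta V_1$, Eq.~(\ref{hess}) acquires the term $x^2(\partial_a^2-\partial_a)\Delta V_1$, and the choice of $\sigma$ is unaffected. Theorem 1 therefore holds for the zero-momentum masses with
\be\label{loop}
\bar m^2\to\bar m^2+\Delta_q,\qquad \Delta_q=\frac{(\partial_a^2-\partial_a)\Delta V_1}{2v^2}\Big|_{a=1}.
\ee
For stops with a common soft mass $M_S\gg m_t$ and mixing parameter $X_t$, the top sector contributes the standard expression~\cite{loops}
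\be
\frac{3m_t^4}{4\pi^2v^2}\left[\ln\frac{M_S^2}{m_t^2}+\frac{X_t^2}{M_S^2}-\frac{X_t^4}{12M_S^4}\right].
\ee

For $g_R=g_L$, $\lambda_h=0$ and large $\tan\beta$, the tree-level bound is
\be\label{num}
\bar m^2(2f^2)=M_Z^2+(2M_W^2-M_Z^2)\,\frac{2f^2}{G^2+2f^2},
\ee
with $G^2=0.599$ for $M_W=80.4$ GeV and $M_Z=91.2$ GeV. Table I lists its values, together with the smallest loop correction compatible with a lightest Higgs mass of 125 GeV.

\begin{table}[hbt]
\begin{tabular}{c|cccccc}
\hline\hline
$f$ & 0 & 0.1 & 0.3 & 0.5 & 1 & $\infty$\\
\hline
$\bar m$ (GeV) & 91.2 & 92.0 & 96.9 & 102.1 & 108.9 & 113.7\\
min $\sqrt{\Delta_q}$ (GeV) & 85.5 & 84.6 & 79.0 & 72.2 & 61.3 & 51.9\\
\hline\hline
\end{tabular}
\caption{The bound of Eq.~(\ref{num}) and the loop correction needed to reach 125 GeV. The entry $f=0$ is the MSSM, and $f=\infty$ is Eq.~(\ref{hpp}).}
\end{table}

A tree-level gain of 10 GeV over the MSSM needs $f\ge0.46$, and a gain of 20 GeV needs $f\ge1.46$. The R-parity breaking benchmark of Ref.~\cite{chen} has $f_N=0.42$, so its limit falls from 113.7 GeV to 100.1 GeV. The hierarchies of Sec.~4 need not be extreme. For $f=0.5$, $\lambda=1$, $n=u/2$ and $M=10u$, Eq.~(\ref{k1}) gives $\bar m(\kappa_1)=101.6$ GeV, against the bound of 102.1 GeV.

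\bigskip
{\bf 6. Extension to unbroken R-parity} \ \ A vacuum with $n=0$ can be stabilized by $\Omega$ fields, which is the option adopted in Ref.~\cite{zajm}, or by loop corrections to the doubly charged mass~\cite{bm,bp,basso}. The triplets then take over the role of the sneutrino.

Hold the singlets and the $\Omega$ fields at their vevs. Let $m^2$ be the sum of the coefficients of $|\delta_0|^2$ and $|\bar\delta_0|^2$ in $V_F+V_S$, that is, of the two soft masses squared and twice the squared effective triplet $\mu$-term. Let $\Lambda^2$ be the coefficient of $|\delta_0\bar\delta_0|^2$ in $V_F$. It equals $\lambda^2$ for Eq.~(\ref{WS}). Define $\tan\beta_R=|\bar\delta_0/\delta_0|$.

\medskip\noindent
{\bf Theorem 3.} {\it At a stationary point that conserves color and charge, has $n=0$ and $\delta_0\bar\delta_0\ne0$, and has no tachyonic neutral scalar, Eq.~(\ref{sum}) holds with $2f_N^2$ replaced by
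\be\label{ka}
\kappa=\frac{\max(m^2,0)}{2\rho^2}\,\sin^22\beta_R .
\ee
If $m^2,\Lambda^2>0$, and no singlet or $\Omega$ couples in $W$ to both the bi-doublets and the right-handed triplets, it holds with
\be\label{kb}
\kappa=\frac{\sin^22\beta_R}{2}\left[\frac{\rho^2}{m^2}+\frac{\cos^22\beta_R}{\Lambda^2}\right]^{-1}.
\ee}

To see this, fix all phases and use the coordinates $a^2$, $X$ and $P=|\delta_0\bar\delta_0|$. Up to terms linear in these coordinates,
\begin{align}
V={}&\tfrac12m^2\sqrt{X^2+4P^2}+\Lambda^2P^2+c_3\,a^2P\nonumber\\
&+\lambda_h^2v_u^2v_d^2\,a^4+V_D .
\end{align}
Here $V_D$ is Eq.~(\ref{VD}) with $D=X$ and $d\to a^2d$. The constant $c_3$ vanishes under the extra hypothesis of the theorem.

At a stationary point the Hessian can be computed in any coordinates. For a displacement $(\dot X,\dot P)$, the first two terms contribute
\be\label{HP}
\frac{m^2}{2\rho^2}\big(\dot X\sin2\beta_R-2\dot P\cos2\beta_R\big)^2+2\Lambda^2\dot P^2 .
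\ee
For $\dot P=0$ the $c_3$ term drops out, and Eq.~(\ref{HP}) is at most $\kappa\dot X^2$ with $\kappa$ from Eq.~(\ref{ka}). For $c_3=0$ we may instead minimize over $\dot P$, which gives $\kappa\dot X^2$ with $\kappa$ from Eq.~(\ref{kb}). In either case, take $a=1+t$ and $\dot X=2\sigma$. The full Hessian is then at most $8{\cal Q}$, with ${\cal Q}$ given by Eq.~(\ref{Q}) at $x=1$ and $2f_N^2\to\kappa$. The argument of Eq.~(\ref{cs}) completes the proof.

For equal triplet vevs, $\kappa=m^2/(2\rho^2)$. This is the effective coupling of Ref.~\cite{zajm}, with their $v_R$ and $m_0^2$ identified as $\rho$ and $m^2$. It now appears in an exact inequality, with no expansion in $v/v_R$. For unequal vevs Theorem 3 is strictly stronger, and for $\Lambda\to0$ it gives $\kappa\to0$ however large the soft masses are.

\bigskip
{\bf 7. Comments and Conclusion:} We add a few remarks on the meaning and the limits of these results.

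(i) Equation~(\ref{main}) contains no heavy scale, but it is consistent with decoupling. Let $M_N=f|\delta_0|$ be the largest Majorana mass. For $n\ll|\delta_0|\simeq|\bar\delta_0|$ we have $2f^2\simeq4g_R^2M_N^2/M_{W_R}^2$. Vacuum stability ties the Majorana mass of the condensing sneutrino to the supersymmetry breaking scale~\cite{km2}, so the gain disappears when $W_R$ is much heavier than that scale. In the same regime, with $g_R=g_L$, a gain of 10 GeV requires $M_N\gtrsim0.5\,M_{W_R}$.

(ii) The observed Higgs boson can be heavier than $\bar m$ if it mixes with lighter scalars, and Eq.~(\ref{sum}) says how much mixing is needed. If its mass and coupling are $m_*>\bar m$ and $\xi_*$, then
\be
\sum_{m_k<\bar m}\xi_k^2\left(\frac{\bar m^2}{m_k^2}-1\right)\ge\xi_*^2\left(1-\frac{\bar m^2}{m_*^2}\right).
\ee

(iii) Optimality is a tree-level statement, and we have proved it for $\lambda_h=0$ and $\tan\beta>1$. We do not claim that Theorem 3 is optimal. We have not computed the gauge and Majorana loop corrections, of which the former can matter in models of this type~\cite{staub}. Non-renormalizable superpotentials are not covered.

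In summary, the largest tree-level mass of the lightest Higgs boson in the minimal SUSYLR model is given by Eq.~(\ref{main}). No choice of soft terms exceeds it, and global minima approach it arbitrarily closely. The increase over the MSSM is governed by the Yukawa coupling of the seesaw mechanism, and a light $W_R$ alone does not produce it.

\end{document}
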